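\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tplus}{\mathbin{\tilde+}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Narrow operators on direct sums]{An elementary approach to
narrow operators on direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bilik, Kadets, Shvidkoy and
Werner that narrowness of an operator on an $\ell_1$- or
$\ell_\infty$-sum of two Banach spaces is equivalent to narrowness on
each summand. One lemma on line segments takes the place of ultrapowers
and of the perturbation theory of narrow operators. The method also
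shows that strong Daugavet operators and narrow operators remain so
when restricted to an $M$-ideal, which answers a question of the same
authors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The \textit{Daugavet property} of a Banach space $X$ is the validity of
the equation
$$
\|\Id+T\|=1+\|T\|
$$
for all operators $T\colon X\to X$ of rank one; the classical spaces
with this property are $C[0,1]$ and $L_1[0,1]$. Kadets, Shvidkoy and
Werner \cite{KSW} singled out two classes of operators, the strong
Daugavet operators and the narrow operators, that satisfy this equation
for a geometric reason. The definitions, which make sense for any range
space, are recalled in Section~\ref{sec2}.

The Daugavet property is preserved by $\ell_1$- and $\ell_\infty$-sums
(see \cite{Abr}, \cite{Woj}, \cite{KSSW}). The main theorem of Bilik,
Kadets, Shvidkoy and Werner \cite[Sections~3 and~4]{BKSW} is the
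following version of this fact for individual operators.

\begin{thm}\label{main}
Let $T$ be an operator on $X=X_1\oplus_p X_2$, where $p=1$ or
$p=\infty$, and let $T_i$ be its restriction to $X_i$.
\begin{enumerate}
\item[(a)] $T$ is narrow if and only if $T_1$ and $T_2$ are narrow.
\item[(b)] If $T_1$ and $T_2$ are strong Daugavet operators, then so is
$T$. For $p=\infty$ the converse holds as well.
\end{enumerate}
\end{thm}

For $p=1$ the converse in (b) fails \cite[Prop.~4.5]{BKSW}. The aim of
this paper is to prove all of Theorem~\ref{main} directly from the
definitions.

The difficulty lies in passing from $T$ to its restrictions. In
\cite{BKSW} this problem is first transferred to an ultrapower, where
the definitions hold without error terms. For $p=\infty$ one then
constructs a sequence of quasi-collinear vectors by recursion and takes
long averages. Another proof, by a recursion with explicit error
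estimates, is contained in \cite[Section~3]{BKSSW}. For $p=1$ the
argument of \cite{BKSW} has to control two functionals at once, whereas
narrowness provides for one. It therefore invokes
\cite[Cor.~3.14]{KSW}, which comes from a theorem on perturbations by
strong Radon--Nikod\'ym operators, proved by means of convex
combinations of slices. These are the only earlier proofs known to us;
we have not been able to consult the text of the preliminary monograph
\cite{KMRW}.

Section~\ref{sec2} contains our only tool, a lemma on line segments. It
isolates the device, familiar from \cite[Lemma~3.10]{KSW} and
\cite{BKSW}, of applying the definition to a normalised sum of vectors
already chosen. In Section~\ref{sec3} we treat $\ell_\infty$-sums. We
keep from \cite{BKSW} the idea of feeding the unwanted second coordinate
back into the vector to be approximated, but we need neither sequences
nor long averages: one application of the lemma shows that a certain
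infimum $m$ satisfies $m\le(1-\eps)m$. Section~\ref{sec4} deals with
$\ell_1$-sums. Here we tilt a supporting functional, a standard
manoeuvre in convexity, in two opposite directions, and the intermediate
value theorem on a segment replaces the perturbation theorem.

Section~\ref{sec5} is not needed for Theorem~\ref{main}. It shows that
the proof for $\ell_\infty$-sums extends to $M$-ideals, a case left open
at the end of Section~3 of \cite{BKSW}.

All Banach spaces are real and nonzero, and operators are bounded and
linear. We write $B(X)$ and $S(X)$ for the closed unit ball and the unit
sphere of $X$, and $[u,z]$ for the segment with endpoints $u$ and $z$.

\section{Strong Daugavet operators and line segments}
\label{sec2}

An operator $T\colon X\to Y$ is a \textit{strong Daugavet operator} if,
given $x,y\in S(X)$ and $\eps>0$, one can find $z\in S(X)$ with
\begin{equation}\label{def}
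\|x+z\|\ge 2-\eps \quad\text{and}\quad \|T(z-y)\|\le\eps .
\end{equation}
It is \textit{narrow} if for each $g\in X^*$ the operator
$$
T\tplus g\colon X\to Y\oplus_1\R,\qquad x\mapsto(Tx,g(x)),
$$
is a strong Daugavet operator. For $x\in S(X)$ and $\eps>0$ put
$$
L(x,\eps)=\{z\in B(X)\colon \|x+z\|>2-\eps\}.
$$
The elements of this set have norm greater than $1-\eps$, so for
$\eps<1$ normalisation moves them by less than $\eps$. Hence, when
checking the definition, we may assume $\eps<1$, allow $z\in B(X)$, and
replace $\eps$ in \eqref{def} by $C\eps$ with $C$ independent of $\eps$.

\begin{lemma}\label{segment}
Let $x\in S(X)$, $0<\eps<1$ and $u\in L(x,\eps)$.
\begin{enumerate}
\item[(a)] Let $e=(x+u)/\|x+u\|$. There is some $\gamma\in(0,1)$ such
that $[u,z]\subset L(x,\eps)$ for all $z\in L(e,\gamma)$.
\item[(b)] If $T$ is a strong Daugavet operator on $X$, $y\in S(X)$ and
$\eta>0$, then there is some $z$ with $[u,z]\subset L(x,\eps)$ and
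$\|T(z-y)\|<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $r=\|x+u\|>2-\eps>1$ and $\gamma=(r-2+\eps)/r$. For
$z\in L(e,\gamma)$,
$$
\|x+u+z\|=\|r(e+z)-(r-1)z\|>r(2-\gamma)-(r-1)=3-\eps .
$$
If $v\in[u,z]$, then also $u+z-v\in[u,z]\subset B(X)$, and so
$\|x+v\|\ge\|x+u+z\|-1>2-\eps$.

(b) Apply the definition of a strong Daugavet operator to $e$ and $y$,
and use (a).
\end{proof}

As a first application we recover \cite[Lemma~1.2]{BKSSW}.

\begin{cor}\label{ball}
Let $T$ be a strong Daugavet operator on $X$, $x\in S(X)$ and
$0<\eps<1$. Then for every $y\in B(X)$ there is some $z\in L(x,\eps)$
with $\|T(z-y)\|<\eps$.
\end{cor}

\begin{proof}
Write $y=ty'+(1-t)y''$ with $y',y''\in S(X)$ and $0\le t\le1$. Choose
$z'\in L(x,\eps)$ with $\|T(z'-y')\|<\eps$ and then, by
Lemma~\ref{segment}(b), some $z''$ with $[z',z'']\subset L(x,\eps)$ and
$\|T(z''-y'')\|<\eps$. Take $z=tz'+(1-t)z''$.
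\end{proof}

\section{Operators on $\ell_\infty$-sums}
\label{sec3}

In this section $X=X_1\oplus_\infty X_2$. We regard the summands as
subspaces of $X$ and write $z=z_1+z_2$ for the decomposition of a vector
$z\in X$. We start with the easy implication, where the construction is
that of \cite[Prop.~3.1]{BKSW}.

\begin{prop}\label{inftyup}
If $T_1$ and $T_2$ are strong Daugavet operators, then so is $T$.
\end{prop}

\begin{proof}
Let $x,y\in S(X)$, say with $\|x_1\|=1$, and let $0<\eps<1$.
Corollary~\ref{ball} yields $z_1\in B(X_1)$ with $\|x_1+z_1\|>2-\eps$
and $\|T_1(z_1-y_1)\|<\eps$. Then $z=z_1+y_2\in B(X)$ satisfies
\eqref{def}.
\end{proof}

Here is the converse.

\begin{thm}\label{inftydown}
If $T$ is a strong Daugavet operator on $X_1\oplus_\infty X_2$, then
$T_1$ and $T_2$ are strong Daugavet operators.
\end{thm}

\begin{proof}
By symmetry it suffices to consider $T_1$. Fix $x,y\in S(X_1)$ and
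$0<\eps<1$, and let
$$
m=\inf\{\|T(u+\eps w-y)\|\colon u\in L(x,\eps)\cap X_1,\ w\in B(X_2)\}.
$$
This is finite, since $u=x$ is admissible. It is enough to show that
$m=0$, for then some $u\in L(x,\eps)\cap X_1$ satisfies
$\|T_1(u-y)\|<(1+\|T\|)\eps$.

Take an admissible pair $u,w$ and $\eta>0$. The vector $y'=y+(1-\eps)w$
has norm one, so Lemma~\ref{segment}(b) provides $z=z_1+z_2$ with
$[u,z]\subset L(x,\eps)$ and $\|T(z-y')\|<\eta$. Put
$u'=(1-\eps)u+\eps z_1\in B(X_1)$. Since $u'+\eps z_2\in[u,z]$, we have
$$
\max\{\|x+u'\|,\ \eps\|z_2\|\}>2-\eps .
$$
As $\eps\|z_2\|<1$, this means that $u'\in L(x,\eps)$, and the pair
$u',z_2$ is admissible. Now the identity
\begin{equation}\label{identity}
u'+\eps z_2-y=(1-\eps)(u+\eps w-y)+\eps(z_1+z_2-y')
\end{equation}
shows that $m\le(1-\eps)\|T(u+\eps w-y)\|+\eta$. Taking the infimum over
$u$, $w$ and $\eta$ gives $m\le(1-\eps)m$, that is, $m=0$.
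\end{proof}

\begin{cor}\label{inftynarrow}
An operator $T$ on $X_1\oplus_\infty X_2$ is narrow if and only if $T_1$
and $T_2$ are narrow.
\end{cor}

\begin{proof}
The restriction of $T\tplus g$ to $X_i$ is $T_i\tplus(g|_{X_i})$, and
every functional on $X_i$ has the form $g|_{X_i}$ with $g\in X^*$. Apply
Proposition~\ref{inftyup} and Theorem~\ref{inftydown} to the operators
$T\tplus g$.
\end{proof}

\section{Operators on $\ell_1$-sums}
\label{sec4}

Now let $X=X_1\oplus_1X_2$, with the same conventions. The easy
implication is proved coordinatewise, as in \cite[Prop.~4.1]{BKSW}.

\begin{prop}\label{oneup}
If $T_1$ and $T_2$ are strong Daugavet operators, then so is $T$. If
they are narrow, then so is $T$.
\end{prop}

\begin{proof}
Let $x,y\in S(X)$ and $\eps>0$. Write $x_i=a_ie_i$ and $y_i=b_iv_i$ with
$e_i,v_i\in S(X_i)$ and $a_i,b_i\ge0$, so that $a_1+a_2=b_1+b_2=1$.
Choose $u_i\in S(X_i)$ with $\|e_i+u_i\|\ge2-\eps$ and
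$\|T_i(u_i-v_i)\|\le\eps$. Then
$$
\|a_ie_i+b_iu_i\|\ge\|e_i+u_i\|-(1-a_i)-(1-b_i)\ge a_i+b_i-\eps .
$$
Hence $z=b_1u_1+b_2u_2\in S(X)$ satisfies $\|x+z\|\ge2-2\eps$ and
$\|T(z-y)\|\le\eps$. The second assertion follows by applying the first
to the operators $T\tplus g$.
\end{proof}

The next result completes the proof of Theorem~\ref{main}.

\begin{thm}\label{onedown}
If $T$ is a narrow operator on $X_1\oplus_1X_2$, then $T_1$ and $T_2$
are narrow.
\end{thm}

\begin{proof}
Again we consider $T_1$. Fix $x,y\in S(X_1)$, $0<\eps<1$ and
$g\in X_1^*$; we may assume that $\|g\|\le1$. Pick $f\in S(X_1^*)$ with
$f(y)=1$, and extend $f$ and $g$ by zero on $X_2$. Both
$T\tplus(f+\eps g)$ and $T\tplus(f-\eps g)$ are strong Daugavet
operators. The definition, applied to the first, and
Lemma~\ref{segment}(b), applied to the second, yield in turn vectors
$z^+$ and $z^-$ such that $[z^+,z^-]\subset L(x,\eps)$ and
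$$
\|T(z^\pm-y)\|+|(f\pm\eps g)(z^\pm-y)|<\eps^2 .
$$
In particular,
\begin{equation}\label{tilt}
0\le 1-f(z^\pm)<\eps^2\pm\eps\,g(z^\pm-y)\le3\eps .
\end{equation}
Thus $g(z^+-y)>-\eps$ and $g(z^--y)<\eps$, and by the intermediate value
theorem some $z\in[z^+,z^-]$ satisfies $|g(z-y)|<\eps$. By convexity and
\eqref{tilt} we also have $\|T(z-y)\|<\eps$ and $1-f(z)<3\eps$, whence
$$
\|z_2\|\le1-\|z_1\|\le1-f(z)<3\eps .
$$
So $z_1\in B(X_1)$ satisfies $\|x+z_1\|>2-4\eps$ and
$$
\|T_1(z_1-y)\|+|g(z_1-y)|<(2+3\|T\|)\eps .
$$
Therefore $T_1$ is narrow.
\end{proof}

\section{Restrictions to $M$-ideals}
\label{sec5}

A closed subspace $J\subset X$ is an \textit{$M$-ideal} if
$X^*=J^\perp\oplus_1V$ for some closed subspace $V$. Such a subspace
inherits the Daugavet property from $X$ \cite[Prop.~2.10]{KSSW}. To
prove the operator version asked for in \cite{BKSW} we use the
\textit{$3$-ball property} of $M$-ideals, which goes back to Alfsen and
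Effros (see \cite[Th.~I.2.2]{HWW}): if three closed balls in $X$ have a
common point and each of them meets $J$, then after all radii are
increased by any $\eta>0$ they have a common point in $J$. This property
supplies a substitute for the decomposition $z=z_1+z_2$ in the proof of
Theorem~\ref{inftydown}.

\begin{thm}\label{mideal}
Let $J$ be an $M$-ideal in $X$. If $T$ is a strong Daugavet operator on
$X$, then $T|_J$ is a strong Daugavet operator. If $T$ is narrow, then
$T|_J$ is narrow.
\end{thm}

\begin{proof}
Fix $x,y\in S(J)$ and $0<\eps<1$. Put $W=\{w\in X\colon\|y+w\|\le1\}$
and
$$
m=\inf\{\|T(u+\eps w-y)\|\colon u\in L(x,\eps)\cap J,\ w\in W\}<\infty .
$$
Since $W\subset2B(X)$, the first assertion will follow once we know that
$m=0$.

Take an admissible pair $u,w$, let $e\in S(J)$ and $\gamma$ be as in
Lemma~\ref{segment}(a), and let $0<\eta<\gamma/4$. The vector
$y'=y+(1-\eps)w$ lies in $[y,y+w]\subset B(X)$, so Corollary~\ref{ball}
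gives $z\in L(e,\eta)$ with $\|T(z-y')\|<\eta$. The closed balls of
radius one with centres $0$, $z+y$ and $z+e$ all contain $z$, and they
contain the points $0$, $y$ and $e$ of $J$, respectively. Hence there is
some $v\in J$ with
$$
\max\{\|v\|,\ \|z+y-v\|,\ \|z+e-v\|\}\le1+\eta ,
$$
and consequently
$$
\|e+v\|\ge2\|e+z\|-\|z\|-\|z+e-v\|>2-3\eta .
$$
Define
$$
z_1=\frac{v}{1+\eta},\qquad z_2=\frac{z+y-v}{1+\eta}-y .
$$
Then $z_1\in L(e,4\eta)\cap J$, $z_2\in W$ and $\|z_1+z_2-z\|\le2\eta$.
By the choice of $\gamma$, the vector $u'=(1-\eps)u+\eps z_1$ belongs to
$L(x,\eps)\cap J$. So the pair $u',z_2$ is admissible, and
\eqref{identity} yields
$$
m\le(1-\eps)\|T(u+\eps w-y)\|+(1+2\|T\|)\eta .
$$
As before, $m\le(1-\eps)m$ and $m=0$.

If $T$ is narrow, extend a given functional on $J$ to some $g\in X^*$
and apply the first assertion to $T\tplus g$.
\end{proof}

\end{document}
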